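\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\mina}{\min\ms}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cu}[1]{\llbracket#1\rrbracket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Non-calibratable minimizers from a branched skeleton]{Non-calibratable area-minimizers from a branched skeleton: a short proof of the infinite Lavrentiev gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

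\begin{document}
\begin{abstract}
Zhenhua Liu proved that every non-zero integral homology class of dimension $d\ge1$ and codimension $c\ge2$ on a closed orientable manifold admits a non-empty open set of metrics in which none of its area-minimizers can be calibrated. He also proved that the ratio of the integral to the real minimal mass of the class is unbounded.

We give a short proof of both results. Inserting the branched cover $w^n=z$ into each $d$-simplex of a triangulation gives a compact set that carries a multiple of the class but not the class itself. A large conformal factor off this set then creates the gap. The proof does not use Thom's realization theorem, gluing of calibrations, area bounds for stationary varifolds, or currents mod $v$. It works in every conformal class and does not need orientability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By an area-minimizing surface we mean an integral current of least mass in its integral homology class. On a closed Riemannian manifold, every class contains one \cite{FF}. The usual way to recognize one is to exhibit a calibration \cite{HL}.

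For hypersurfaces of orientable manifolds a calibration always exists, as long as flat cochains, i.e., bounded measurable weakly closed forms, are allowed \cite[5.10]{HF2}. For curves in a $3$-torus this can fail \cite[5.11]{HF2}. One might still hope that such failures are exceptional.

\textbf{In codimension at least two, can area-minimizers be calibrated when the metric is generic?}

Liu \cite{ZL1,ZL2} showed that the answer is no. Our purpose is to give a simpler proof of his theorem, which we state as follows.

\begin{thm}\label{noncal}
Assume that
\begin{itemize}
\item $M$ is a closed connected smooth manifold of dimension $d+c$, where $d\ge1$ and $c\ge2$,
\item $[\Si]\in H_d(M,\Z)$ is non-zero.
\end{itemize}
Let $\Om_{[\Si]}$ consist of the smooth metrics in which no area-minimizing integral current in $[\Si]$ is calibrated by a real flat cochain. Then
\begin{itemize}
\item $\Om_{[\Si]}$ is open, even in the $C^0$ topology,
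\item $\Om_{[\Si]}$ is non-empty, and in fact meets every conformal class.
\end{itemize}
\end{thm}
\begin{rem}
This contains \cite[Theorem 1.1]{ZL1}, where $M$ is also assumed orientable. The range printed in that statement is $d\ge2,c\ge1$. The intended range is the one above, as in the abstract and proofs of \cite{ZL1} and in \cite{ZL2}, since Federer's theorem rules out $c=1$. The zero class has to be excluded, as it is in \cite{ZL2}, because the zero current is calibrated.
\end{rem}

The obstruction to calibration is a gap between two infima.
\begin{defn}\label{minmass}
Let $T$ be any integral cycle in $[\Si]$. The integral and real minimal masses of $[\Si]$ in a metric $g$ are
\begin{align*}
\mina^g_\Z([\Si])&=\inf\{\ms_g(T+\pd R): R\text{ an integral current}\},\\
\mina^g_\R([\Si])&=\inf\{\ms_g(T+\pd R): R\text{ a real flat chain}\}.
\end{align*}
\end{defn}
If $Z$ is an integral cycle in $k[\Si]$ with $k\ge1$, then $Z/k$ competes in the second infimum. Hence
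\begin{align}\label{divide}
\mina_\R^g([\Si])\le\frac1k\mina_\Z^g(k[\Si]).
\end{align}
For the Plateau problem, L.~C.~Young \cite{LY}, Morgan \cite{FM1} and White \cite{BW} found curves whose multiples can be filled more cheaply than by repeating the best filling of the curve. In homology, Liu showed that the resulting Lavrentiev gap has no bound \cite[Theorem 1.4]{ZL1}.

\begin{thm}\label{ratio}
Under the assumptions of Theorem \ref{noncal},
\[
\sup_g\frac{\mina^g_\Z([\Si])}{\mina^g_\R([\Si])}=\infty,
\]
where $g$ ranges over any given conformal class.
\end{thm}
For a torsion class the denominator vanishes and the ratio is read as $\infty$. We deduce both theorems from the following one.

\begin{thm}\label{gap}
Under the assumptions of Theorem \ref{noncal}, let $[\Si]$ be non-torsion and let $k\ge2$ be any integer. Then every conformal class contains smooth metrics $g_t$, $t\ge0$, such that
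\begin{align}\label{gapeq}
\sup_t\,\mina_\Z^{g_t}(k[\Si])<\infty,\qquad \lim_{t\to\infty}\mina_\Z^{g_t}([\Si])=\infty.
\end{align}
\end{thm}
The corresponding results of \cite{ZL1,ZL2} concern those $k$ for which $k[\Si]$ has a smoothly embedded representative. For such $k$, \cite[Theorem 1.5]{ZL1} also arranges that $k[\Si]$ itself has no gap. This refinement is not needed for the three theorems above, but we prove it too.

\begin{thm}\label{calgap}
In Theorem \ref{gap}, suppose that $k[\Si]$ is represented by a closed oriented embedded submanifold. Then $g_t$ can be chosen to satisfy both (\ref{gapeq}) and
\[
\mina_\Z^{g_t}(k[\Si])=\mina_\R^{g_t}(k[\Si])\quad\text{for all }t\ge 0.
\]
If $M$ is orientable, the hypothesis holds for infinitely many $k$.
\end{thm}

\subsection{Sketch of proof}
We first recall the earlier proofs. In \cite{ZL1}, Thom's theorem \cite{RT} and connected sums give a connected submanifold $N$ representing a multiple of $[\Si]$. Zhang's constructions \cite{YZ1,YZ2} give a metric in which $N$ is calibrated and every stationary varifold leaving a neighborhood of $N$ has large area. Currents mod $v$ and an argument of Morgan \cite{FM2} finish the proof. The later proof outlined in \cite[Section 1.1]{ZL2} is the simplest one known to us, and the closest to ours. It keeps $N$ and Zhang's metrics, and replaces the last step by the observation that no cycle in a tubular neighborhood of $N$ represents $[\Si]$.

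From Liu we take the strategy of making the metric large away from a set $K$ that carries $k[\Si]$ but not $[\Si]$. The simplification is that $K$ need not be smooth, minimizing or calibrated. Multiply the area element by $1+tf$, where $f\ge0$ vanishes exactly on $K$. Cycles in $K$ keep their mass. If cycles in $[\Si]$ had bounded mass as $t\to\infty$, a subsequence would converge to a cycle in $K$, which is impossible.

Once singularities are allowed, $K$ can be written down. For $d=1$ it is a loop. For $d\ge2$, take the $d$-skeleton of a triangulation, and in each $d$-simplex replace a small disk by a connected $n$-fold branched cover of it. Two normal directions suffice to embed the cover. A cycle has constant multiplicity on the cover, so it passes over each simplex a multiple of $n$ times. Thus $K$ carries exactly the classes divisible by $n$.

Both devices have older relatives. Metrics that are large away from prescribed cycles go back to Hedlund \cite{GH}; see \cite{BB,YZ1} for conformal versions. Reattaching the cells of a skeleton with degree $n$ is familiar from cohomological dimension theory \cite{AD}.

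\section{Basic Notations}
The manifold $M$ and the integers $d,c$ are always as in Theorem \ref{noncal}, and all metrics are smooth.

\subsection{Currents and mass}
We write $\ms_g(T)$ and $\|T\|_g$ for the mass and mass measure of a current, and $\cu{L}$ for integration over an oriented submanifold $L$. An integral cycle is a $d$-dimensional integral current on $M$ without boundary. Integral currents compute the integral homology of $M$ \cite[4.4.1]{HF}.

\begin{defn}
A compact set $K\subset M$ \emph{carries} a class $A\in H_d(M,\Z)$ if some integral cycle in $A$ is supported in $K$.
\end{defn}

We use two standard theorems.
\begin{itemize}
\item \textbf{Compactness} (\cite{FF}, \cite[4.2.17, 4.4.2--4.4.4]{HF}). A sequence of integral cycles of bounded mass in a fixed integral homology class has a subsequence converging weakly to an integral cycle in that class. In particular, $\mina_\Z^g$ is attained.
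\item \textbf{Constancy} (\cite[4.1.31]{HF}). Let $T$ be an integral cycle supported in a compact set $K$. Let $L$ be a relatively open subset of $K$ which is a connected oriented embedded $d$-dimensional submanifold of $M$. Then $T\res L=b\cu{L}$ for some $b\in\Z$.
\end{itemize}

\subsection{Calibrations and real flat cochains}
Real flat $d$-chains form a normed space under the flat norm
\[
\mathbf F(S)=\inf_R\big(\ms_g(S+\pd R)+\ms_g(R)\big),
\]
where $R$ runs over real flat $(d+1)$-chains \cite[4.1.12--4.1.14]{HF}. A real flat cochain is a bounded linear functional on this space.
\begin{defn}
A real flat cochain $\alpha$ is a \emph{calibration} if $\alpha(\pd R)=0$ and $\alpha(S)\le\ms_g(S)$ for all real flat chains $R$ and $S$. It \emph{calibrates} $T$ if $\alpha(T)=\ms_g(T)$.
\end{defn}

\section{Lemmas About Minimal Mass}
\subsection{The non-calibratable condition}
The first lemma is Federer's duality \cite[4.12]{HF2}, which is used for the same purpose in \cite{ZL1}. We include the proof.
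\begin{lem}\label{dual}
We have $\Om_{[\Si]}=\{g:\mina^g_\R([\Si])<\mina^g_\Z([\Si])\}$, and this set is open in the $C^0$ topology.
\end{lem}
\begin{proof}
On real flat $d$-chains, $p(S)=\inf_R\ms_g(S+\pd R)$ is a seminorm with $p\le\mathbf F$. The calibrations are exactly the linear functionals $\alpha\le p$. Let $T$ be area-minimizing in $[\Si]$. By the Hahn--Banach theorem, the maximum of $\alpha(T)$ over all calibrations is attained and equals $p(T)=\mina_\R^g([\Si])$. So $T$ can be calibrated if and only if this number equals $\ms_g(T)=\mina_\Z^g([\Si])$.

If $\lambda^{-2}g\le h\le\lambda^2g$, then $\lambda^{-d}\ms_g\le\ms_h\le\lambda^d\ms_g$. The competitors in Definition \ref{minmass} do not depend on the metric, so the same bounds hold for both minimal masses. Both are therefore $C^0$-continuous in the metric, which gives openness.
\end{proof}

\subsection{Enlarging the metric off a compact set}
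Given a metric $g$ and a compact set $K\subset M$, choose a smooth function $f\ge0$ with zero set exactly $K$, and put
\begin{align}\label{gt}
g_t=(1+tf)^{2/d}g,\qquad t\ge0.
\end{align}
For every integral cycle $T$,
\begin{align}\label{masst}
\ms_{g_t}(T)=\ms_g(T)+t\int f\,\ed\|T\|_g.
\end{align}

\begin{lem}\label{penalty}
Let $A\in H_d(M,\Z)$.
\begin{itemize}
\item If $K$ carries $A$, then $\mina_\Z^{g_t}(A)$ is bounded in $t$.
\item If $K$ does not carry $A$, then $\mina_\Z^{g_t}(A)\to\infty$ as $t\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
By (\ref{masst}), the mass of a cycle supported in $K$ does not depend on $t$. This is the first claim.

For the second, suppose that $t_j\to\infty$ and that integral cycles $T_j\in A$ satisfy $\ms_{g_{t_j}}(T_j)\le C$. Then
\[
\ms_g(T_j)\le C,\qquad \int f\,\ed\|T_j\|_g\le C/t_j.
\]
By compactness, a subsequence converges weakly to an integral cycle $T\in A$. A smooth $d$-form $\omega$ with compact support in $M\setminus K$ satisfies $|\omega|_g\le C'f$ for some constant $C'$. Hence $|T_j(\omega)|\le CC'/t_j$, and $T(\omega)=0$. Thus $\spt T\subset K$, so $K$ carries $A$.
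\end{proof}

\subsection{The branched skeleton}
\begin{lem}\label{skeleton}
For every $A\in H_d(M,\Z)$ and every integer $n\ge2$, there is a compact set $K\subset M$ such that
\begin{itemize}
\item $K$ carries $nA$,
\item every class carried by $K$ lies in $nH_d(M,\Z)$.
\end{itemize}
\end{lem}
\begin{proof}
If $d=1$, represent $nA$ by a single loop $K$. Since $\dim M\ge3$, we can take the loop smoothly embedded. By constancy it carries only multiples of $nA$. From now on let $d\ge2$.

\emph{The local model.} Write $\R^d=\C\times\R^{d-2}$ and, using $c\ge2$, regard $\C$ as a subspace of $\R^c$. Let $D$ be the open unit ball of $\R^d=\R^d\times\{0\}$. Put
\[
q(w,y)=(w^n,y),\qquad E=q^{-1}(D)=\{|w|^{2n}+|y|^2<1\},
\]
and for $0\le s\le1$ define $F_s:\overline E\to\R^d\times\R^c$ by
\[
F_s(w,y)=\Big(q(w,y),\ s\big(1-|q(w,y)|^2\big)w\Big).
\]
On $E$ we can recover $(w,y)$ smoothly from $(x,u)=F_1(w,y)$, because $y$ is part of $x$ and $w=u/(1-|x|^2)$. So $F_1$ embeds the convex set $E$. Its image $S=F_1(E)$ is a connected oriented submanifold of $D\times\R^c$, with closure $S\cup\pd D$.

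Away from $w=0$, the map $q$ is an orientation-preserving $n$-fold covering, so $F_{0\#}\cu E=n\cu D$. On $\pd E$, the map $F_s$ does not depend on $s$. The homotopy formula \cite[4.1.9]{HF} therefore reads
\begin{align}\label{model}
\cu S-n\cu D=\pd\,F_\#\cu{[0,1]\times E}.
\end{align}

\emph{The set $K$.} Take a smooth triangulation of $M$ \cite{JW}. Let $X$ be its $d$-skeleton, and let $\sigma_1,\dots,\sigma_r$ be its open $d$-simplices, each with an orientation. Around one point of each $\sigma_i$ choose a chart $U_i\cong\R^d\times\R^c$ in which
\[
X\cap U_i=\sigma_i\cap U_i=\R^d\times\{0\},
\]
with matching orientations. Take the $U_i$ pairwise disjoint. Let $D_i,S_i\subset U_i$ be the copies of $D,S$, and set
\[
X'=X\setminus\bigcup_iD_i,\qquad K=X'\sqcup\bigsqcup_iS_i.
\]
Then $K$ is compact. Each $S_i$ is relatively open in $K$, being the part of $K$ in the cylinder $D\times\R^c\subset U_i$. By (\ref{model}), each
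\[
B_i=\cu{S_i}-n\cu{D_i}
\]
is the boundary of an integral current.

\emph{First claim.} Represent $A$ by a simplicial cycle $\sum a_i\cu{\sigma_i}$. Then
\[
n\sum_ia_i\cu{\sigma_i}+\sum_ia_iB_i=\sum_ia_i\big(n\cu{\sigma_i\setminus D_i}+\cu{S_i}\big)
\]
is an integral cycle in $nA$ supported in $K$.

\emph{Second claim.} Let $T$ be an integral cycle supported in $K$. By constancy, $T\res S_i=b_i\cu{S_i}$ with $b_i\in\Z$. The integral cycle
\[
T'=T-\sum_ib_iB_i=T\res X'+\sum_inb_i\cu{D_i}
\]
is homologous to $T$ and supported in $X$. By constancy again, $T'$ has constant multiplicity on $\sigma_i$, and on $D_i$ we see that this multiplicity is $nb_i$. An integral $d$-current has no mass on the $(d-1)$-skeleton, so $T'=n\sum b_i\cu{\sigma_i}$. Thus $T'/n$ is an integral cycle, and $[T]=n[T'/n]$.
\end{proof}
\begin{rem}
The proofs of Theorems \ref{noncal}--\ref{gap} use $c\ge2$ only through this lemma.
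\end{rem}

\section{Proof of Theorem \ref{gap}}
The group $H_d(M,\Z)$ is finitely generated and $[\Si]$ is non-torsion. So there is a largest integer $l\ge1$ such that $[\Si]=lA$ for some class $A$. Apply Lemma \ref{skeleton} to $A$ and $n=kl$. The resulting set $K$ carries $nA=k[\Si]$. It does not carry $[\Si]$, because $n>l$. Take any $g$ in the given conformal class and define $g_t$ by (\ref{gt}). Lemma \ref{penalty} gives (\ref{gapeq}).\qed

\section{Proof of Theorems \ref{noncal} and \ref{ratio}}
\subsection{Proof of Theorem \ref{ratio}}
If $[\Si]$ is torsion, then $\mina^g_\R([\Si])=0$ for every $g$, by (\ref{divide}). On the other hand $\mina_\Z^g([\Si])>0$, since it is the mass of a non-zero current.

If $[\Si]$ is non-torsion, use Theorem \ref{gap} with $k=2$. By (\ref{divide}), $\mina_\R^{g_t}([\Si])$ stays bounded, while $\mina_\Z^{g_t}([\Si])\to\infty$.\qed

\subsection{Proof of Theorem \ref{noncal}}
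By Lemma \ref{dual}, $\Om_{[\Si]}$ is open and consists of the metrics for which the ratio in Theorem \ref{ratio} exceeds $1$. By that theorem, every conformal class contains such a metric.\qed

\section{Proof of Theorem \ref{calgap}}
Here we apply Lemma \ref{penalty} to a smooth $K$.

\subsection{A connected representative}
This step is as in \cite{ZL1}. By Thom's theorem \cite[Th\'eor\`eme II.29]{RT}, every integral homology class of a closed orientable manifold has a positive multiple represented by a closed oriented embedded submanifold. Applying it to $j[\Si]$ for $j=2,3,\dots$ gives the last sentence of Theorem \ref{calgap}.

Now let $N$ be an embedded representative of $k[\Si]$. We may assume it is connected. Indeed, since $c\ge2$, two components can be joined by an embedded arc that meets $N$ only at its ends, and orthogonally. The normal bundle of the arc has rank $d+c-1>d$, so its spaces of orthonormal $d$-frames are connected. Hence some normal $d$-frame field along the arc joins a positive frame of $N$ at one end to a negative frame of $N$ at the other. Thicken the arc along this field to a solid cylinder $[0,1]\times\overline D$ meeting $N$ exactly in its two end disks. Add its suitably oriented boundary to $N$ and round the corners. This preserves the class and lowers the number of components.

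\subsection{The metric}
Fix $g$ in the given conformal class. We first make $N$ calibrated by a conformal change. That this is possible is due to Zhang \cite[Sections 3.3--3.4]{YZ1}. We use his form, and replace his gluing of metrics by a formula.

Since $[N]$ is non-torsion, de Rham's theorem gives a closed $d$-form $\psi$ on $M$ with $\int_N\psi=\operatorname{vol}_g(N)$. Let $\pi:U\to N$ be the nearest point projection of a tubular neighborhood, and let $\nu$ be the volume form of $N$. As $N$ is connected, integration over $N$ identifies $H^d(U,\R)$ with $\R$. Hence $\pi^*\nu-\psi=\ed\eta$ on $U$ for some form $\eta$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $N$, and set
\[
\phi=\psi+\ed(\chi\eta),\qquad h=\Big(\frac{1+|\phi|_g^2}{2}\Big)^{2/d}g.
\]
Here $|\cdot|$ is the pointwise Euclidean norm, which bounds the comass from above. The form $\phi$ is closed and equals $\pi^*\nu$ near $N$. At points of $N$ we therefore have $|\phi|_g=1$ and $h=g$. Everywhere on $M$,
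\[
|\phi|_h=\frac{2|\phi|_g}{1+|\phi|_g^2}\le1.
\]

Define $g_t$ by (\ref{gt}), with $h$ in place of $g$ and with $K=N$. Then $g_t\ge h$, with equality along $N$. So every real flat chain $S$ homologous to $\cu N$ satisfies
\[
\ms_{g_t}(S)\ge S(\phi)=\int_N\phi=\operatorname{vol}_g(N)=\ms_{g_t}(\cu N).
\]
Thus both minimal masses of $k[\Si]$ equal $\operatorname{vol}_g(N)$ for all $t$. By constancy, $N$ carries only the classes $bk[\Si]$ with $b\in\Z$. None of these is $[\Si]$, because $k\ge2$ and $[\Si]$ is non-torsion. Lemma \ref{penalty} gives $\mina_\Z^{g_t}([\Si])\to\infty$.\qed

\begin{thebibliography}{99}
\bibitem{BB} I.~Babenko and F.~Balacheff, \emph{Sur la forme de la boule unit\'e de la norme stable unidimensionnelle}, Manuscripta Math. \textbf{119} (2006), 347--358.
\bibitem{AD} A.~N.~Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.
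\bibitem{HF} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{HF2} H.~Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.
\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) \textbf{72} (1960), 458--520.
\bibitem{HL} R.~Harvey and H.~B.~Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.
\bibitem{GH} G.~A.~Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. (2) \textbf{33} (1932), 719--739.
\bibitem{ZL1} Z.~Liu, \emph{Homologically area-minimizing surfaces that cannot be calibrated}, arXiv:2310.19860.
\bibitem{ZL2} Z.~Liu, \emph{The Hasse principle for area-minimizing submanifolds}, arXiv:2508.21045.
\bibitem{FM1} F.~Morgan, \emph{Area-minimizing currents bounded by higher multiples of curves}, Rend. Circ. Mat. Palermo (2) \textbf{33} (1984), 37--46.
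\bibitem{FM2} F.~Morgan, \emph{Calibrations modulo $\nu$}, Adv. Math. \textbf{64} (1987), 32--50.
\bibitem{RT} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.
\bibitem{BW} B.~White, \emph{The least area bounded by multiples of a curve}, Proc. Amer. Math. Soc. \textbf{90} (1984), 230--232.
\bibitem{JW} J.~H.~C.~Whitehead, \emph{On $C^1$-complexes}, Ann. of Math. (2) \textbf{41} (1940), 809--824.
\bibitem{LY} L.~C.~Young, \emph{Some extremal questions for simplicial complexes V. The relative area of a Klein bottle}, Rend. Circ. Mat. Palermo (2) \textbf{12} (1963), 257--274.
\bibitem{YZ1} Y.~Zhang, \emph{On extending calibration pairs}, Adv. Math. \textbf{308} (2017), 645--670; arXiv:1511.03953.
\bibitem{YZ2} Y.~Zhang, \emph{On realization of tangent cones of homologically area-minimizing compact singular submanifolds}, J. Differential Geom. \textbf{109} (2018), 177--188.
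\end{thebibliography}
\end{document}
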